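\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zd}{\mathbb Z^d}

\begin{document}

\title[Exponential decay for ballistic RWRE on one scale]{A one-scale proof of exponential decay for the exit probability from slabs of ballistic RWRE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerra and Ram\'\i rez showed in 2014 that, for a random walk in an i.i.d.\ uniformly elliptic random environment (RWRE), the polynomial ballisticity condition forces the annealed probability of leaving a slab through its back side to decay almost exponentially. They later obtained exponential decay, which is Sznitman's condition $(T)$. These proofs rest on several multiscale renormalizations. We give a short and self-contained proof that the polynomial condition on one box implies $(T)$. It uses no scale other than that of the given box. The exit probability is bounded by a ratio of sums over spanning forests, and this ratio is estimated by a Peierls argument.
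\end{abstract}

\maketitle

\section{Introduction}

Ballisticity conditions for a random walk in random environment measure how unlikely it is for the walk to cross a wide slab against a given direction. The required decay may be polynomial, stretched exponential or exponential. For i.i.d.\ uniformly elliptic environments these requirements are now known to be equivalent, but the passage from the first to the last goes through a long chain of results. In this article we make this passage in one step.

We first recall the model. Let $d\ge2$, let $V:=\{e\in\Zd:|e|_2=1\}$, and let $\mathcal P$ be the set of probability vectors indexed by $V$. An environment is an element $\omega$ of $\Omega:=\mathcal P^{\Zd}$. Throughout, $\mathbb P$ is a law on $\Omega$ under which the $\omega(x)$ are i.i.d.\ and which is {\it uniformly elliptic}: for some $\kappa\in(0,\frac1{2d}]$, almost surely $\omega(x,e)\ge\kappa$ for all $x$ and $e$. Under the {\it quenched law} $P_{x,\omega}$, the process $(X_n)$ is the Markov chain which starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The {\it annealed law} is $P_x:=\int P_{x,\omega}\,\mathbb P(d\omega)$.

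For $A\subset\Zd$, $l\in\mathbb S^{d-1}$ and $u\in\mathbb R$, put $T_A:=\inf\{n\ge0:X_n\notin A\}$ and
$$
T^l_u:=\inf\{n\ge0:X_n\cdot l\ge u\},\qquad \tilde T^l_u:=\inf\{n\ge0:X_n\cdot l\le u\}.
$$
Given a function $\gamma(u)$ with values in $[0,1]$, called the {\it effective parameter}, condition $(T)_{\gamma(u)}|l$ asks that
$$
\limsup_{u\to\infty}u^{-\gamma(u)}\log P_0\big(\tilde T^{l'}_{-u}<T^{l'}_u\big)<0
$$
for all $l'$ in a neighborhood of $l$. Constant functions give Sznitman's conditions $(T)_\gamma|l$ \cite{Sz01,Sz02}. Condition $(T)|l$ is the case $\gamma=1$, and $(T')|l$ means that $(T)_\gamma|l$ holds for every $\gamma\in(0,1)$.

Now fix a rotation $R$ with $R(e_1)=l$ and let
$$
B_{l,L,\tilde L}:=R\big((-L,L)\times(-\tilde L,\tilde L)^{d-1}\big)\cap\Zd .
$$
The {\it polynomial condition} $(P)_M|l$ holds on a box of size $L$ if, for some $\tilde L\le70L^3$,
\begin{equation}\label{poly}
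P_0\big(X_{T_{B_{l,L,\tilde L}}}\cdot l<L\big)\le L^{-M}.
\end{equation}

Sznitman \cite{Sz02} proved that $(T')$ is equivalent to an effective criterion, and to $(T)_\gamma$ for any $\gamma\in(\frac12,1)$. Berger, Drewitz and Ram\'\i rez \cite{BDR14} introduced the polynomial condition. They showed that, for $M\ge15d+5$ and on a box of size at least a constant $c_0$, it implies the effective criterion and hence $(T')$. By running Sznitman's renormalization along very rapidly growing scales, Guerra and Ram\'\i rez then obtained the following.

\begin{theorem}[\cite{GR15}]\label{almost}
Let $d\ge2$, $l\in\mathbb S^{d-1}$ and $M\ge15d+5$. Suppose that $(P)_M|l$ holds on a box of size $L\ge c_0$. Then there are $C>0$ and an integer valued function $n(u)\to\infty$ such that $(T)_{\gamma(u)}|l$ holds with
$$
\gamma(u)=1-\frac{C}{\log u}\,\overbrace{\log\circ\cdots\circ\log}^{n(u)}u .
$$
\end{theorem}

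The same authors later proved Sznitman's conjecture that $(T')$ implies $(T)$ \cite{GR20}. That proof uses a further renormalization and Sznitman's atypical quenched exit estimates. To reach Theorem \ref{almost} from \eqref{poly} in this way, one still needs \cite{BDR14} and \cite{Sz02}. Multiscale schemes which start from polynomial decay of lower degree, and which also treat mixing environments, are given in \cite{GVV19} and \cite{G20}; the latter starts from degree $d-1$. The recent preprint \cite{O26} derives ballisticity from directional transience. Its main theorem concerns the velocity, not the decay of exit probabilities.

We use none of these results, and prove the following statement directly.

\begin{theorem}\label{main}
Let $d\ge2$, $l\in\mathbb S^{d-1}$ and $M\ge6d+6$. Suppose that $(P)_M|l$ holds on a box of size $L\ge\kappa^{-4d}$. Then there are constants $C,c>0$ such that, for all $l'$ in a neighborhood of $l$ and all $u>0$,
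$$
P_0\big(\tilde T^{l'}_{-u}<\infty\big)\le Ce^{-cu}.
$$
In particular, $(T)|l$ holds.
\end{theorem}

Theorem \ref{main} contains Theorem \ref{almost}. Its hypothesis is weaker, since $6d+6\le15d+5$, and since the constant $c_0=\exp\{100+4d(\log\kappa)^2\}$ of \cite{BDR14} exceeds $\kappa^{-4d}$. (By Remark \ref{converse}, the precise value of $c_0$ is immaterial.) Its conclusion is stronger, since $(T)|l$ implies $(T)_{\gamma(u)}|l$ whenever $\gamma(u)\le1$. Thus in Theorem \ref{almost} we may take $C=1$ and $n(u)=\lceil\frac12\log^*u\rceil$, where $\log^*u$ is the number of logarithms needed to bring $u$ below $1$. With this choice both $n(u)$ and the iterated logarithm tend to infinity, as they do in \cite{GR15}.

Let us describe the strategy. Seen on the scale of the box, the walk steps forward with high probability except in rare bad blocks. A union bound over trajectories fails because the walk may return to a block many times. We replace trajectories by spanning forests, in which each block makes a single step. A forest that leads from the origin far backwards contains many non-forward steps, and turning them forward greatly increases its weight. This may create cycles. However, at least one third of the steps of any cycle are non-forward, so that repairing a cycle only increases the gain.

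Several ingredients are borrowed. The ratio $\rho$ below is modeled on that of \cite{Sz02}, and bad blocks are defined and estimated as at the initial scale of \cite{BDR14}. The passage to an auxiliary Markov chain is in the spirit of Kalikow \cite{K81}; we obtain it by the usual choice of a worst state from Markov decision theory. Lemma \ref{forest} is a form of the classical forest formula for exit distributions, see \cite[Chapter 6]{FW} and \cite{W96,PT18}. Lemma \ref{sparse} is a crude estimate of the kind known for greedy lattice animals \cite{CGGK93,M02}. We include proofs of both lemmas. The step which appears to be new is the Peierls argument in Proposition \ref{quenched}.

\section{Proof of Theorem \ref{main}}

Subsection \ref{prelim} introduces the blocks, and subsection \ref{forests} gives the forest formula. In subsection \ref{peierls} we prove a bound which holds in every elliptic environment. In subsection \ref{rare} we show that paths meet few bad blocks. Subsection \ref{end} combines these two estimates.

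\subsection{Preliminaries and notation}\label{prelim}

We write $|z|$ for the supremum norm of $z\in\Zd$, $z_1$ for its first coordinate, and $\#A$ for the cardinality of a set $A$. Note that
$$
L\ge\kappa^{-4d}\ge256^d .
$$
Put $W:=70L^3$ and $B:=B_{l,L,W}$. If the walk leaves a narrower box at a point $x$ with $x\cdot l\ge L$, then it leaves $B$ at the same point. Hence \eqref{poly} holds for $B$.

Let $Y_0:=X_0$, and let $Y_{j+1}$ be the point at which the walk, continued from $Y_j$, first leaves $Y_j+B$. Under $P_{x,\omega}$ the sequence $(Y_j)$ is a Markov chain. Define $\pi:\Zd\to\Zd$ by
$$
\pi(x):=\left(\Big\lfloor\frac{x\cdot l}{L}\Big\rfloor,\Big\lfloor\frac{x\cdot R(e_2)}{W}\Big\rfloor,\dots,\Big\lfloor\frac{x\cdot R(e_d)}{W}\Big\rfloor\right).
$$
Each {\it block} $\pi^{-1}(z)$ is nonempty and has at most $2L(2W)^{d-1}$ points. From the definitions,
\begin{gather}
|\pi(y)-\pi(x)|\le1\quad\text{for all }y\in x+B,\label{near}\\
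|\pi(Y_1)-\pi(Y_0)|\le2,\qquad \pi(Y_1)_1>\pi(Y_0)_1\ \text{ if }\ (Y_1-Y_0)\cdot l\ge L.\label{jump}
\end{gather}
For $x,z\in\Zd$ and finite $S\subset\Zd$, let
$$
q(x):=P_{x,\omega}\big((Y_1-x)\cdot l<L\big),\qquad
\rho(z):=\max_{x\in\pi^{-1}(z)}\frac{q(x)}{1-q(x)},
$$
and $\rho(S):=\prod_{z\in S}\rho(z)$.

Choose $e\in V$ with $e\cdot l\ge1/\sqrt d$. Repeated steps in direction $e$ take the walk out of $x+B$ through its front side in at most $dL$ steps. So $1-q(x)\ge\kappa^{dL}\ge L^{-L/4}$, and therefore
\begin{equation}\label{worst}
\rho(z)\le L^{L-6}\quad\text{for all }z.
\end{equation}
Call $z$ {\it bad} if $\rho(z)>L^{-6}$. In that case $q(x)>L^{-6}/2$ for some $x\in\pi^{-1}(z)$. Since $\mathbb E[q(x)]\le L^{-M}$, Markov's inequality gives
\begin{equation}\label{bad}
\mathbb P(z\text{ is bad})\le2L(2W)^{d-1}\cdot2L^{6-M}\le L^{3d+5-M}\le L^{-3d-1}.
\end{equation}
By \eqref{near}, $\rho(z)$ depends only on the environment in the blocks $\pi^{-1}(z')$ with $|z'-z|\le1$. Hence the variables $\rho(z)$, as $z$ runs through one residue class modulo $3\Zd$, are independent.

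A {\it path of length $m$} is a sequence of $m+1$ points of $\Zd$ which starts at $0$ and has increments of norm at most $2$. It may repeat points. Let $\mathcal S_m$ be the family of sets $S$ such that $\#S\ge m/6$ and some path of length $m$ visits every point of $S$. For $m\ge1$,
\begin{equation}\label{count}
\#\mathcal S_m\le5^{dm}2^{m+1}\le10^{dm}.
\end{equation}
Finally, for $n\ge1$ put
$$
Z_n:=\{z\in\Zd:\ |z|\ge2n,\ z_1\le|z|/4\},
$$
and let $E_n$ be the event that $\pi(Y_j)\in Z_n$ for some $j$.

\subsection{A forest formula}\label{forests}

Call a step from $z$ to $z'$ {\it forward} if $z_1'>z_1$. Let $p$ be a transition matrix of finite range on $\Zd$, and suppose that the probability $p^+(z)$ of a forward step from $z$ is positive for every $z$.

Fix a finite set $D\subset\Zd$. Under a probability measure $Q$, draw independently for each $z\in D$ an {\it arrow} from $z$ to a point $F(z)$ with law $p(z,\cdot)$. Let $\mathcal A$ be the event that the arrows contain no cycle, where an arrow from a point to itself counts as a cycle. Then $Q(\mathcal A)>0$, because all the arrows may be forward. On $\mathcal A$, following the arrows from $z$ leads to a point $r(z)\notin D$. We set $r(z):=z$ for $z\notin D$.

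\begin{lemma}\label{forest}
Let $Z\subset\Zd\setminus D$. Suppose that $H:\Zd\to\mathbb R$ satisfies $H\le pH$ on $D$ and $H=\mathbf 1_Z$ outside $D$. Then $H(z)\le Q(r(z)\in Z\mid\mathcal A)$ for all $z$.
\end{lemma}

\begin{proof}
Let $\varphi(z):=Q(r(z)\in Z\mid\mathcal A)$. We first show that $p\varphi=\varphi$ on $D$. Fix $z\in D$, and condition on $\mathcal A$ and on all the arrows except $F(z)$. Let $\psi(y)$ be the conditional probability that $r(y)\in Z$. Let $U$ consist of $z$ and the points from which the arrows lead to $z$.

The conditional law of $F(z)$ is $p(z,\cdot)$ conditioned on $U^c$, and for $y\notin U$ the point $r(y)$ does not depend on $F(z)$. So $\psi(z)$ is the average of $\psi$ over $U^c$ with weights $p(z,\cdot)$. On $U$, the function $\psi$ is equal to $\psi(z)$. Hence $p\psi(z)=\psi(z)$, and averaging gives $p\varphi(z)=\varphi(z)$.

Now $G:=H-\varphi$ vanishes outside $D$ and satisfies $G\le pG$ on $D$. If its maximum were positive, take a maximizer $z\in D$ with largest first coordinate. Since $p^+(z)>0$, we would have $pG(z)<G(z)$, a contradiction.
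\end{proof}

\subsection{A quenched bound}\label{peierls}

The next proposition is the main step of the proof.

\begin{proposition}\label{quenched}
For every elliptic environment $\omega$ and every $n\ge1$,
$$
P_{0,\omega}(E_n)\le\sum_{m\ge n}\ \sum_{S\in\mathcal S_m}\rho(S).
$$
\end{proposition}

\begin{proof}
Let $D$ be a finite subset of $\Zd\setminus Z_n$ containing $0$. Let $h(x)$ be the $P_{x,\omega}$-probability that the sequence $(\pi(Y_j))$ leaves $D$ and first does so at a point of $Z_n$. As $D$ increases to $\Zd\setminus Z_n$, the value $h(0)$ increases to $P_{0,\omega}(E_n)$. So it is enough to bound $h(0)$.

\medskip
\noindent{\it Step 1: a Markov chain on blocks.}
For each $z$, choose a point $x_z$ which maximizes $h$ on $\pi^{-1}(z)$, and put
$$
H(z):=h(x_z),\qquad p(z,z'):=P_{x_z,\omega}(\pi(Y_1)=z').
$$
By \eqref{jump}, the steps of $p$ have norm at most $2$, we have $p^+(z)\ge1-q(x_z)>0$, and
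$$
\sigma(z):=\frac{1-p^+(z)}{p^+(z)}\le\rho(z).
$$
Outside $D$ we have $H=\mathbf 1_{Z_n}$. For $z\in D$, the Markov property gives $H(z)=E_{x_z,\omega}[h(Y_1)]\le pH(z)$. By Lemma \ref{forest},
\begin{equation}\label{toforest}
h(0)\le H(0)\le Q(r(0)\in Z_n\mid\mathcal A).
\end{equation}

We generate the arrows from the following independent choices. For each $z\in D$, sample $f(z)$ from $p(z,\cdot)$ conditioned on a forward step, and $g(z)$ from $p(z,\cdot)$ conditioned on a non-forward step. (If $p^+(z)=1$, let $g(z):=z$.) Put $z$ in a random set $N$ with probability $1-p^+(z)$. For $A\subset D$, let $F_A$ be the arrow configuration equal to $g$ on $A$ and to $f$ on $D\setminus A$. Then $F_N$ has the law of $F$, and $Q(N=A)$ is proportional to $\sigma(A):=\prod_{z\in A}\sigma(z)$.

\medskip
\noindent{\it Step 2: turning arrows forward.}
Fix $f$ and $g$. Call $A\subset D$ {\it acyclic} if $F_A$ has no cycle, and let $\mathcal S:=\bigcup_{m\ge n}\mathcal S_m$. We claim the following.

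\smallskip
{\it If $A$ is acyclic and $F_A$ leads from $0$ to $Z_n$, then there is a set $S\subset A$ such that $S\in\mathcal S$ and $A\setminus S$ is acyclic.}
\smallskip

An $f$-arrow raises the first coordinate by at least $1$, and a $g$-arrow lowers it by at most $2$. So along $m$ consecutive arrows, $k$ of which are $g$-arrows, the first coordinate increases by at least $m-3k$.

Apply this to the self-avoiding path along which $F_A$ leads from $0$ to a point $z\in Z_n$. If its length is $m$, then $2n\le|z|\le2m$ and
$$
m-3k\le z_1\le|z|/4\le m/2 .
$$
Thus $m\ge n$ and $k\ge m/6$, so the points of $A$ on this path form a set in $\mathcal S$. We may therefore choose a {\it maximal} subset $S$ of $A$ belonging to $\mathcal S$. Say that $S\in\mathcal S_{m'}$ with $m'\ge n$, and let $\eta$ be a path of length $m'$ which visits every point of $S$.

Suppose that $F_{A\setminus S}$ has a cycle $\Gamma$, with $j\ge1$ points. The first coordinate has zero increment around $\Gamma$, so at least $j/3$ of these points lie in $A\setminus S$. Also $\Gamma$ meets $S$, because $F_{A\setminus S}$ agrees with $F_A$ outside $S$, and $F_A$ has no cycle. We can thus insert $\Gamma$ into $\eta$ at a common point. This gives a path of length $m'+j$ which visits every point of $S':=S\cup(\Gamma\cap A)$, and
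$$
\#S'\ge\#S+j/3\ge(m'+j)/6 .
$$
So $S'\in\mathcal S$ and $S\subsetneq S'\subset A$. This contradicts the maximality of $S$ and proves the claim.

\medskip
\noindent{\it Step 3: summation.}
The pair $(S,A\setminus S)$ determines $A$, and $\sigma(A)\le\rho(S)\sigma(A\setminus S)$. The claim therefore gives
$$
\sum_{\substack{A\text{ acyclic}\\ F_A\text{ leads from }0\text{ to }Z_n}}\sigma(A)\ \le\ \Big(\sum_{S\in\mathcal S}\rho(S)\Big)\sum_{A'\text{ acyclic}}\sigma(A').
$$
In other words,
$$
Q(\mathcal A,\ r(0)\in Z_n\mid f,g)\le\Big(\sum_{S\in\mathcal S}\rho(S)\Big)\,Q(\mathcal A\mid f,g).
$$
Average over $f$ and $g$, divide by $Q(\mathcal A)$, and use \eqref{toforest}.
\end{proof}

\subsection{Bad blocks along paths}\label{rare}

Let $\mathcal H_m\subset\Omega$ be the event that some path of length $m$ visits more than $m/(2L)$ distinct bad points.

\begin{lemma}\label{sparse}
For $m\ge L^2$ we have $\mathbb P(\mathcal H_m)\le L^{-m/L^2}$.
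\end{lemma}

\begin{proof}
Let $k:=\lceil m/L^2\rceil\le2m/L^2$. Then $m/(2L)\ge kL/4\ge3^dk$. So on $\mathcal H_m$, some path of length $m$ visits $k$ distinct bad points in one residue class modulo $3\Zd$. List them as $y_1,\dots,y_k$ in the order of their first visits, and put $y_0:=0$.

The increments $(y_i-y_{i-1})_{1\le i\le k}$ form a vector in $\mathbb Z^{dk}$ of $\ell^1$-norm at most $2dm$. The number of such vectors is at most
$$
2^{dk}\binom{2dm+dk}{dk}\le\Big(2e\Big(\frac{2m}{k}+1\Big)\Big)^{dk}\le\big(2e(2L^2+1)\big)^{dk}\le L^{3dk}.
$$
By \eqref{bad} and independence, $k$ given distinct points of one residue class are all bad with probability at most $L^{-(3d+1)k}$. Hence $\mathbb P(\mathcal H_m)\le L^{-k}$.
\end{proof}

\subsection{The quenched bound implies Theorem \ref{main}}\label{end}

If $\omega\notin\mathcal H_m$, then each $S\in\mathcal S_m$ contains at most $m/(2L)$ bad points. By \eqref{worst},
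$$
\rho(S)\le L^{-6\#S}\,(L^L)^{m/(2L)}\le L^{-m/2}\le16^{-dm}.
$$
With \eqref{count}, this gives $\sum_{S\in\mathcal S_m}\rho(S)\le(5/8)^{dm}\le2^{-m}$. We apply Proposition \ref{quenched} outside $\bigcup_{m\ge n}\mathcal H_m$, and bound the probability of this union by Lemma \ref{sparse}. The result is
\begin{equation}\label{annealed}
P_0(E_n)\le\sum_{m\ge n}\big(2^{-m}+L^{-m/L^2}\big)\qquad\text{for }n\ge L^2 .
\end{equation}
The right-hand side decays exponentially in $n$.

It remains to return from blocks to half-spaces. Let $a:=\sqrt d\,W$, so that $|x|_2\le a(|\pi(x)|+1)$ for all $x\in\Zd$. Let $|l'-l|_2\le L/(4a)$, and let $u$ be so large that $n:=\lfloor u/(2a)\rfloor-1\ge L^2$. In particular $u\ge2L$.

Suppose that $X_t\cdot l'\le-u$ for some $t$. There is a $j$ with $X_t\in Y_j+B$; put $z:=\pi(Y_j)$. By \eqref{near},
$$
u\le|X_t|_2\le a(|z|+2)\qquad\text{and}\qquad X_t\cdot l\ge L(z_1-1).
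$$
The first inequality gives $|z|\ge2n$. Together, the two give
$$
-2L\ge X_t\cdot l'\ge L(z_1-1)-\frac L4(|z|+2),
$$
so that $z_1\le|z|/4$. Hence $z\in Z_n$, and we have shown that
$$
P_0\big(\tilde T^{l'}_{-u}<\infty\big)\le P_0(E_n).
$$
By \eqref{annealed}, this proves Theorem \ref{main}, and with it Theorem \ref{almost}. \qed

\begin{remark}\label{converse}
It is well known, and elementary, that $(T)_\gamma|l$ for one $\gamma\in(0,1]$ implies $(P)_M|l$ for every $M$ on all sufficiently large boxes. Here is a proof. Take $\theta>0$ so small that the decay in $(T)_\gamma|l$ holds for each direction in
$$
\Lambda:=\{l\}\cup\{l\cos\theta\pm R(e_i)\sin\theta:\ 2\le i\le d\},
$$
and let $B':=B_{l,L,2L/\sin\theta}$. If $X_{T_{B'}}\cdot l<L$, then $X_{T_{B'}}\cdot l'\le-L$ for some $l'\in\Lambda$. Let $x\in B'$ maximize $x\cdot l'$ along the trajectory up to time $T_{B'}$. After the first visit to $x$, the $l'$-coordinate of the walk falls by $L$ before it rises by $L$. A union bound over $x$ and $l'$, with the quenched Markov property and translation invariance, gives
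$$
P_0\big(X_{T_{B'}}\cdot l<L\big)\le\#B'\sum_{l'\in\Lambda}P_0\big(\tilde T^{l'}_{-L}<T^{l'}_L\big).
$$
This is at most $L^{-M}$ for large $L$.

Theorem \ref{main} therefore also gives a self-contained proof that $(T)_\gamma$, $(T')$ and $(T)$ are equivalent, which was established in \cite{Sz02,BDR14,GR20}. It also shows that Theorem \ref{almost} holds with any constant $c_0$ beyond which $(P)_M$ implies $(T')$, which is how $c_0$ is specified in \cite{GR15}.
\end{remark}

\end{document}
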